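\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\me}{\mathcal{M}(E)}
\newcommand{\p}{\mathrm{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\mP}{\mathfrak{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\Bp}{\mathcal{B}^{+}_{b}(E)}

\begin{document}

\title[A short proof of the law of large numbers for superprocesses]
{A short proof of the law of large numbers for supercritical superprocesses
with non-local branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
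We give an elementary proof of the weak and strong laws of large numbers of
Palau and Yang for supercritical superprocesses with non-local branching. It
rests on two inequalities for the log-Laplace semigroup and uses no stochastic
calculus. It also shows that three hypotheses of their strong law can be
deleted: the moment condition, the fine continuity condition on the branching
mechanism, and the Feller-type condition on the mean semigroup.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How is the mass of a supercritical superprocess distributed after a long time?
One expects that, once its exponential growth is divided out, the process
approaches a random multiple of a deterministic profile. Engl\"ander and
Turaev \cite{ET} obtained such a limit in distribution for superdiffusions.
For local branching mechanisms, almost sure convergence was later proved by
several methods. Chen et al.\ \cite{CRW,CRSZ} and Liu et al.\ \cite{LRS} used
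stochastic analysis, while Eckhoff et al.\ \cite{EKW} and Chen et al.\
\cite{CRY} used the skeleton decomposition.

For non-local branching, Kyprianou et al.\ \cite{KPR} treated finitely many
types, and Palau and Yang \cite{PY} proved a weak law and a strong law of large
numbers (SLLN) for general branching mechanisms. The proof in \cite{PY} starts
from path regularity in the fine topology and the martingale problem. It then
constructs martingale measures and represents the superprocess by stochastic
integrals. These integrals are estimated with the Burkholder--Davis--Gundy
inequality, and continuous time is reached through the resolvent of an
auxiliary Markov process. The later paper of Yang \cite{Y} obtains convergence
in $L^2$ and along lattice times from the same representation, and refers to
\cite{PY} for the passage to continuous time. The recent approaches of Bansaye
et al.\ \cite{BBC}, by truncation, and of Dean et al.\ \cite{DEH}, by moments,
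concern particle systems.

In this paper we derive all the main results of \cite{PY} directly from the
integral equation that defines the superprocess. Let $V_t$ be the log-Laplace
semigroup, $\mP_t$ the mean semigroup, $P_t$ the semigroup of the spatial
motion, and $W_t$ the martingale associated with the ground state $h$. We use
two observations.
\begin{enumerate}
\item[(i)] The difference $\mP_tf-V_tf$ increases with $f$. As a result, the
fluctuations of any test function $0\le f\le h$ are controlled by the
increments of the bounded function $t\mapsto\p_\mu[\e^{-W_t}]$. The increments
telescope, and this gives the SLLN along lattice times.
\item[(ii)] For bounded $f\ge0$ and $t\le1$ we have $V_tf\ge\e^{-ct}P_tf$. This
yields an exponential supermartingale, whose maximal inequality shows that
little mass is lost between consecutive lattice times.
\end{enumerate}
Neither step needs a moment beyond the first, so there is no truncation. Of
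the seven hypotheses (A1)--(A7) of the SLLN in \cite{PY}, we do not use (A4),
(A5) or (A7). The moment condition (A5) enters only for convergence in $L^p$.

The overall plan is the classical one of Asmussen and Hering \cite{AH}. Along
a lattice one compares the process with its conditional expectation, as is
also done in \cite{LRS,PY}. Between lattice times one proves only a lower
bound, and concludes from the convergence of $W_t$. Our
Proposition~\ref{prop:max} replaces the count, made in \cite{AH}, of particles
that stay in a given set during a short time interval. The final argument with
a countable base is standard; see \cite{LRS,CRY}. Exponential martingales have
long been used to avoid moment conditions, for instance by Heyde \cite{H} and,
for superprocesses with local branching, by Ren et al.\ \cite{RSZ}. What we add
is the use of (i) and (ii) to carry out both steps of the plan.

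Section~\ref{sec:prelim} describes the model and the hypotheses, and
Section~\ref{sec:main} contains the results and an example. The inequalities
for $V_t$ and the maximal inequality are established in
Section~\ref{sec:ineq}. The limit theorems are deduced in
Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

We work in the setting of \cite{PY} and keep the labels of its hypotheses. Let
$E$ be a Luzin space, that is, a space homeomorphic to a Borel subset of a
compact metric space, and let $d$ be a metric for its topology. Let $m$ be a
$\sigma$-finite Borel measure on $E$ with full support. We write $\me$ for the
finite Borel measures on $E$ with the weak topology, and
$\me^0:=\me\setminus\{0\}$. All functions on $E$ are Borel, and are given the
value $0$ at the cemetery point $\partial$. The bounded nonnegative ones form
the class $\Bp$. We put $\langle f,\mu\rangle=\mu(f):=\int f\,\ud\mu$ and
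$(f,g):=\int fg\,\ud m$. A function of $(t,x)$ is \emph{locally bounded} if it
is bounded on $[0,T]\times E$ for every $T$. Finally,
\[
\Phi(z):=\e^{-z}-1+z,\qquad z\in\mathbb R .
\]
Note that $\Phi\ge0$, and that $\Phi(z_n)\to0$ implies $z_n\to0$. On
$[0,\infty)$ the function $\Phi$ is increasing and $\Phi(z)\le z\wedge z^2$.

\subsection{Spatial motion}

Let $(\xi_t,\Pi_x)$ be an $m$-symmetric Borel right process on $E$, possibly
with finite lifetime. Its semigroup $P_t$ is assumed to have a density
$p(t,x,y)$ with respect to $m$ for $t>0$. We denote by
$(\mathcal E,D(\mathcal E))$ its Dirichlet form and by $\mathcal J$ its
generator on $L^2(E,m)$. If $f$ is continuous on $E$, then $t\mapsto f(\xi_t)$
is right continuous.

\subsection{Non-local branching superprocesses}

The branching mechanism is
\begin{equation}\label{eq:psi}
\begin{split}
\psi(x,f):={}&a(x)f(x)+b(x)f(x)^2-\eta(x,f)\\
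&+\int_{\me^0}\big(\e^{-\nu(f)}-1+\nu(\{x\})f(x)\big)H(x,\ud\nu),
\qquad f\in\Bp .
\end{split}
\end{equation}
Here $a$ and $b\ge0$ are bounded functions, $\eta$ is a bounded kernel on $E$,
and $H$ is a $\sigma$-finite kernel with
\[
C_H:=\sup_{x\in E}\int_{\me^0}\big(\nu(1)\wedge\nu(1)^2+\nu_x(1)\big)
H(x,\ud\nu)<\infty ,
\]
where $\nu_x$ is the restriction of $\nu$ to $E\setminus\{x\}$. Let
$\gamma(x,\ud y):=\eta(x,\ud y)+\int\nu_x(\ud y)H(x,\ud\nu)$, a bounded kernel.
Writing $\psi(f)$ for $\psi(\cdot,f)$, we have $\psi(f)=\psi_0(f)-Bf$, where
\begin{align*}
Bf(x)&:=\gamma(x,f)-a(x)f(x),\\
\psi_0(f)(x)&:=b(x)f(x)^2+\int_{\me^0}\Phi(\nu(f))H(x,\ud\nu).
\end{align*}

The $(P_t,\psi)$-superprocess $(X_t,\F_t,\p_\mu)$ is an $\me$-valued Markov
process, realized on the space of right continuous paths. For $f\in\Bp$ and
$s,t\ge0$ it satisfies
\begin{equation}\label{eq:markov}
\p_\mu\big[\e^{-\langle f,X_{t+s}\rangle}\,\big|\,\F_t\big]
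=\e^{-\langle V_sf,X_t\rangle},\qquad
\p_\mu\big[\langle f,X_{t+s}\rangle\,\big|\,\F_t\big]
=\langle\mP_sf,X_t\rangle ,
\end{equation}
where $V_tf\ge0$ and $\mP_tf$ are the unique locally bounded solutions of
\begin{align}
V_tf&=P_tf-\int_0^tP_{t-s}\psi(V_sf)\,\ud s,\label{eq:V}\\
\mP_tf&=P_tf+\int_0^tP_{t-s}B\mP_sf\,\ud s.\label{eq:mean}
\end{align}
See \cite[Chapter 2 and Theorem 5.12]{Li}. These are the only facts about
superprocesses that we use. By \eqref{eq:markov}, $V_t$ and $\mP_t$ preserve
order.

\subsection{Mean semigroup and ground state}

The first two hypotheses are
\begin{gather}
\int_E\gamma(x,\ud y)\,m(\ud x)\ \text{ is a smooth measure in the Kato class
of }\xi,\tag{A1}\label{A1}\\
a,\ \gamma(\cdot,1)\in L^2(E,m).\tag{A2}\label{A2}
\end{gather}
The only role of \eqref{A1} here is to make the bilinear form
$\mathcal Q(u,v):=\mathcal E(u,v)-(Bu,v)$ well defined on $D(\mathcal E)$. The
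third hypothesis is that there are a constant $\lambda_1<0$ and strictly
positive $h,\hh\in D(\mathcal E)$, with $h$ bounded and continuous and
$(h,h)=(h,\hh)=1$, such that
\begin{equation}\tag{A3}\label{A3}
\mathcal Q(h,v)=\lambda_1(h,v),\qquad\mathcal Q(v,\hh)=\lambda_1(v,\hh),
\qquad v\in D(\mathcal E).
\end{equation}

If $f=0$ $m$-a.e., uniqueness in \eqref{eq:mean} gives $\mP_tf=0$ for $t>0$.
So $\mP_t$ has a density $\mathfrak p(t,x,y)$ with respect to $m$, and we set
\[
\widetilde p(t,x,y):=\frac{\e^{\lambda_1t}\,\mathfrak p(t,x,y)}{h(x)\hh(y)} .
\]

\section{Main results and an example}\label{sec:main}

\subsection{Statements of the main results}

Define
\[
Y_t(f):=\e^{\lambda_1t}\langle f,X_t\rangle,\qquad W_t:=Y_t(h),\qquad
W_\infty:=\liminf_{t\to\infty}W_t .
\]

\begin{proposition}\label{prop:mart}
Assume \eqref{A1}--\eqref{A3}. Then $\mP_th=\e^{-\lambda_1t}h$ everywhere on
$E$. Hence, for every $\mu\in\me$, $W_t$ is a nonnegative right continuous
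$\p_\mu$-martingale, and $W_t\to W_\infty<\infty$ $\p_\mu$-a.s.
\end{proposition}

\begin{theorem}\label{thm:Lp}
Assume \eqref{A1}--\eqref{A3} and that, for some $p\in(1,2]$,
\begin{equation}\tag{A5}\label{A5}
\sup_{x\in E}\frac1{h(x)}\int_{\me^0}\nu(h)^pH(x,\ud\nu)<\infty .
\end{equation}
Then, for every $\mu\in\me$, $\sup_tW_t\in L^p(\p_\mu)$ and $W_t\to W_\infty$
in $L^p(\p_\mu)$.
\end{theorem}

\begin{theorem}[Weak law of large numbers]\label{thm:wlln}
Assume \eqref{A1}--\eqref{A3} and
\begin{equation}\tag{A6}\label{A6}
\delta_t:=\sup_{x\in E}\ \operatorname*{ess\,sup}_{y\in E}
|\widetilde p(t,x,y)-1|\longrightarrow0\qquad\text{as }t\to\infty .
\end{equation}
Let $\mu\in\me$ and let $f/h$ be bounded. Then $Y_t(f)\to(f,\hh)W_\infty$ in
$\p_\mu$-probability. If \eqref{A5} holds as well, the convergence takes place
in $L^p(\p_\mu)$.
\end{theorem}

\begin{theorem}[Strong law of large numbers]\label{thm:slln}
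Assume \eqref{A1}--\eqref{A3} and \eqref{A6}. There is an event $\Omega_0$,
with $\p_\mu(\Omega_0)=1$ for all $\mu\in\me$, on which
\[
\lim_{t\to\infty}\e^{\lambda_1t}\langle f,X_t\rangle=(f,\hh)\,W_\infty
\]
holds simultaneously for all $m$-a.e.\ continuous $f$ with $f/h$ bounded.
\end{theorem}

These statements contain Proposition 3.1 and Theorems 3.2--3.4 of \cite{PY}.
All three theorems there also assume
\begin{itemize}
\item[(A4)] $\psi$ and $B$ preserve the class of bounded finely continuous
functions.
\end{itemize}
The strong law there further assumes \eqref{A5} and
\begin{itemize}
\item[(A7)] $\|\e^{\lambda_1t}h^{-1}\mP_t(\phi h)-\phi\|_\infty\to0$ as
$t\downarrow0$, for all $\phi\in C_0(E)$.
\end{itemize}
Under \eqref{A5} we have $\p_\mu[W_\infty]=\langle h,\mu\rangle$ by
Theorem~\ref{thm:Lp}. Without it $W_\infty$ may vanish; see \cite{RSY} for an
$L\log L$ criterion.

\begin{remark}
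Symmetry, densities and the form $\mathcal Q$ are used only to obtain
Proposition~\ref{prop:mart} and the estimate \eqref{eq:mix} below. Let $\xi$ be
any Borel right process on $E$. Suppose that $\mP_th=\e^{-\lambda_1t}h$, with
$\lambda_1<0$ and $h>0$ bounded and continuous. Suppose also that, for some
measure $\widehat m$, $\e^{\lambda_1t}h^{-1}\mP_tf\to\widehat m(f)$ uniformly on
$E$ whenever $0\le f\le h$. Then our proofs apply with $\widehat m(f)$ in place
of $(f,\hh)$, and the strong law holds for $\widehat m$-a.e.\ continuous $f$
with $f/h$ bounded. This covers \cite[Assumption 1]{Y} when the eigenfunction
is continuous.
\end{remark}

\subsection{An example}

The theorems apply to all the examples in \cite[Section 3.2]{PY}. The next one
shows that none of the three deleted hypotheses follows from the remaining
four.

\begin{example}
Let $m(E)=1$, let $\xi$ be conservative, and let $p(t,x,y)$ be bounded on
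$[1,\infty)\times E\times E$. Take $b\in\Bp$ and a measure $\pi$ on
$(0,\infty)$ with $\Lambda:=\int u\,\pi(\ud u)\in(0,\infty)$, and put
\[
\psi(x,f):=b(x)f(x)^2+\int_0^\infty\big(\e^{-u\,m(f)}-1\big)\pi(\ud u).
\]
Then $Bf=\Lambda m(f)$ and $\mP_tf=P_tf+(\e^{\Lambda t}-1)m(f)$. Conditions
\eqref{A1}--\eqref{A3} hold with $h=\hh=1$ and $\lambda_1=-\Lambda$. So does
\eqref{A6}, since $\widetilde p(t,x,y)-1=\e^{-\Lambda t}(p(t,x,y)-1)$. Thus
Theorem~\ref{thm:slln} applies.

Condition (A4) fails if $\xi$ is Brownian motion on a circle and $b$ is
discontinuous. Condition \eqref{A5} fails if $\int u^p\pi(\ud u)=\infty$ for
all $p>1$. For (A7), let $E=\{0,1,2,\dots\}$ and $m(\{j\})=3\cdot4^{-j-1}$. Let
$\xi$ jump from $j\ge1$ to $0$ at rate $2^j$, and from $0$ to $j$ at rate
$2^{-j}$. This chain is $m$-symmetric. The forward equation gives
$\Pi_i(\xi_t=j)\le\exp(-2^jt)+4^{-j}$, so its density is bounded for $t\ge1$.
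But $\sup_{j\ge1}\Pi_j(\xi_t=0)\ge\e^{-t}$ for all $t>0$, so (A7) fails for
$\phi=\mathbf 1_{\{0\}}$.
\end{example}

\section{Log-Laplace inequalities for superprocesses}\label{sec:ineq}

None of the hypotheses (A1)--(A7) is needed in this section.

\subsection{Comparison with linear semigroups}

Put $R_tf:=\mP_tf-V_tf$.

\begin{lemma}\label{lem:V}
Let $f\in\Bp$.
\begin{enumerate}
\item[(i)] For $t\ge0$,
\begin{equation}\label{eq:R}
R_tf=\int_0^t\mP_{t-s}\psi_0(V_sf)\,\ud s .
\end{equation}
In particular, $0\le R_tg\le R_tf$ whenever $0\le g\le f$.
\item[(ii)] There is a constant $c\ge0$ such that $V_tg\ge\e^{-ct}P_tg$
whenever $0\le g\le f$ and $0\le t\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts come from variation of constants (cf.\ \cite[Chapter 2]{Li}). Let
$(L,S_t)$ be either $(B,\mP_t)$ or $(-c,\e^{-ct}P_t)$, so that
$S_t=P_t+\int_0^tP_{t-s}LS_s\,\ud s$. For locally bounded $u$ and $k$,
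\begin{equation}\label{eq:voc}
u_t=P_tu_0+\int_0^tP_{t-s}(Lu_s+k_s)\,\ud s\ \ \forall t
\quad\Longrightarrow\quad
u_t=S_tu_0+\int_0^tS_{t-s}k_s\,\ud s\ \ \forall t .
\end{equation}
Indeed, the expression on the right solves the equation on the left by Fubini's
theorem, and the solution is unique by Gronwall's inequality.

(i) Apply \eqref{eq:voc} to \eqref{eq:V} with $L=B$ and $k_s=-\psi_0(V_sf)$.
This gives \eqref{eq:R}. The second assertion follows because $\psi_0\ge0$ and
because $V_s$, $\psi_0$ and $\mP_{t-s}$ preserve order on $\Bp$.

(ii) Let $K:=1\vee\sup_{s\le1}\|V_sf\|_\infty$ and let $0\le v\le K$. Using
$\eta(x,v)\ge0$ and $\nu(v)\ge\nu(\{x\})v(x)$ in \eqref{eq:psi}, and then
$\Phi(z)\le z\wedge z^2$, we get
\[
\psi(x,v)\le a(x)v(x)+b(x)v(x)^2+\int_{\me^0}\Phi\big(\nu(\{x\})v(x)\big)
H(x,\ud\nu)\le c\,v(x),
\]
where $c:=\|a\|_\infty+K\|b\|_\infty+KC_H$. Hence
$k_s:=cV_sg-\psi(V_sg)\ge0$ for $s\le1$. Now apply \eqref{eq:voc} to
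$u_t=V_tg$ with $L=-c$.
\end{proof}

\subsection{A maximal inequality}

Let $f\in\Bp$ be continuous, let $c$ be the constant of Lemma~\ref{lem:V}(ii),
and define
\begin{equation}\label{eq:fr}
f_r(x):=\e^{-cr}\,\Pi_x\Big[\inf_{0\le u\le r}f(\xi_u)\Big],\qquad r\ge0 .
\end{equation}
Clearly $0\le f_r\le f$. Since $u\mapsto f(\xi_u)$ is right continuous, the
infimum can be taken over a countable set, so $f_r$ is Borel. For the same
reason $f_r\uparrow f$ pointwise as $r\downarrow0$.

\begin{proposition}\label{prop:max}
For $\mu\in\me$, $t\ge0$, $\sigma\in(0,1]$ and $y>0$,
\[
\p_\mu\Big(\inf_{0\le u<\sigma}\langle f,X_{t+u}\rangle
<\langle f_\sigma,X_t\rangle-y\Big)\le\e^{-y}.
\]
\end{proposition}

\begin{proof}
For $s\le1$, Lemma~\ref{lem:V}(ii) and the Markov property of $\xi$ give
\[
V_sf_r(x)\ge\e^{-cs}P_sf_r(x)
=\e^{-c(r+s)}\,\Pi_x\Big[\inf_{s\le u\le s+r}f(\xi_u)\Big]\ge f_{r+s}(x).
\]
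Set $Z_u:=\exp\big(\langle f_\sigma,X_t\rangle
-\langle f_{\sigma-u},X_{t+u}\rangle\big)$. For $0\le u\le u+s\le\sigma$, it
follows from \eqref{eq:markov} that
\[
\p_\mu[Z_{u+s}\,|\,\F_{t+u}]
=\exp\big(\langle f_\sigma,X_t\rangle
-\langle V_sf_{\sigma-u-s},X_{t+u}\rangle\big)\le Z_u .
\]
So $Z$ is a nonnegative supermartingale with $Z_0=1$. By the maximal
inequality for such processes, with probability at least $1-\e^{-y}$ we have
$Z_u\le\e^y$ for all rational $u\in[0,\sigma)$. On that event,
\[
\langle f,X_{t+u}\rangle\ge\langle f_{\sigma-u},X_{t+u}\rangle
\ge\langle f_\sigma,X_t\rangle-y
\]
for these $u$. Since $u\mapsto\langle f,X_{t+u}\rangle$ is right continuous,
its lower bound extends to all $u\in[0,\sigma)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

From now on \eqref{A1}--\eqref{A3} are in force and $\mu\in\me$ is arbitrary.
We prove the strong law first, because it does not depend on the $L^p$ theory.

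\subsection{Proofs of Proposition \ref{prop:mart} and Theorem \ref{thm:slln}}

\begin{proof}[Proof of Proposition \ref{prop:mart}]
The function $Bh$ is bounded, and it belongs to $L^2(E,m)$ by \eqref{A2}. By
\eqref{A3}, $\mathcal E(h,v)=(Bh+\lambda_1h,v)$ for all $v\in D(\mathcal E)$.
This means that $h$ is in the domain of $\mathcal J$ and
$(\mathcal J+\lambda_1)h=-Bh$. Integrating the $L^2$-derivative of
$r\mapsto\e^{\lambda_1r}P_rh$, we obtain, for each $t$,
\begin{equation}\label{eq:h}
h=\e^{\lambda_1t}P_th+\int_0^t\e^{\lambda_1r}P_rBh\,\ud r
\end{equation}
$m$-a.e. Apply $\e^{\lambda_1\varepsilon}P_\varepsilon$ to both sides. Since
$P_\varepsilon$ has a density,
\[
\e^{\lambda_1\varepsilon}P_\varepsilon h
=\e^{\lambda_1(t+\varepsilon)}P_{t+\varepsilon}h
+\int_\varepsilon^{t+\varepsilon}\e^{\lambda_1r}P_rBh\,\ud r
\qquad\text{everywhere on }E.
\]
As $h$ is bounded and continuous, $r\mapsto P_rh(x)$ is right continuous.
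Letting $\varepsilon\downarrow0$ shows that \eqref{eq:h} holds everywhere.
After multiplication by $\e^{-\lambda_1t}$, it says that $\e^{-\lambda_1t}h$
solves \eqref{eq:mean} with $f=h$. Hence $\mP_th=\e^{-\lambda_1t}h$. The rest
follows from \eqref{eq:markov}, the continuity of $h$ and the martingale
convergence theorem.
\end{proof}

For $s,t\ge0$ define
\[
\Delta_{t,s}(f):=Y_{t+s}(f)-\p_\mu[Y_{t+s}(f)\,|\,\F_t],\qquad
\ell(t):=\p_\mu\big[\e^{-W_t}\big]\in[0,1].
\]
The next lemma is the key estimate.

\begin{lemma}\label{lem:key}
If $0\le f\le h$, then for all $s,t\ge0$,
\[
0\le\p_\mu\big[\e^{-W_t}\,\Phi(\Delta_{t,s}(f))\big]\le\ell(t+s)-\ell(t).
\]
\end{lemma}

\begin{proof}
Let $\theta:=\e^{\lambda_1(t+s)}$. Then
$\Delta_{t,s}(f)=\langle\theta f,X_{t+s}\rangle
-\langle\mP_s(\theta f),X_t\rangle$, so \eqref{eq:markov} gives
\[
\p_\mu\big[\e^{-\Delta_{t,s}(f)}\,\big|\,\F_t\big]
=\e^{\langle R_s(\theta f),X_t\rangle}.
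\]
By Lemma~\ref{lem:V}(i), this can only increase when $f$ is replaced by $h$,
and $\Delta_{t,s}(h)=W_{t+s}-W_t$. Since $\Delta_{t,s}(f)$ has conditional
mean zero,
\[
\p_\mu\big[\Phi(\Delta_{t,s}(f))\,\big|\,\F_t\big]
=\p_\mu\big[\e^{-\Delta_{t,s}(f)}\,\big|\,\F_t\big]-1
\le\e^{W_t}\,\p_\mu\big[\e^{-W_{t+s}}\,\big|\,\F_t\big]-1 .
\]
Multiply by $\e^{-W_t}$ and take expectations.
\end{proof}

\begin{lemma}\label{lem:lattice}
Assume \eqref{A6}. If $0\le f\le h$ and $\sigma>0$, then
$Y_{n\sigma}(f)\to(f,\hh)W_\infty$ $\p_\mu$-a.s.\ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $s$ be so large that $\delta_s<\infty$. Since $0\le(f,\hh)\le1$,
\begin{equation}\label{eq:mix}
\Big|\frac{\e^{\lambda_1s}\mP_sf(x)}{h(x)}-(f,\hh)\Big|
=\Big|\int_E\big(\widetilde p(s,x,y)-1\big)f(y)\hh(y)\,m(\ud y)\Big|
\le\delta_s,\qquad x\in E.
\end{equation}
As $\p_\mu[Y_{t+s}(f)\,|\,\F_t]=Y_t(\e^{\lambda_1s}\mP_sf)$, it follows that
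\begin{equation}\label{eq:split}
\big|Y_{t+s}(f)-(f,\hh)W_\infty\big|
\le|\Delta_{t,s}(f)|+\delta_sW_t+|W_t-W_\infty| .
\end{equation}
Take $s=k\sigma$ with $k$ a large integer. By Lemma~\ref{lem:key} and
telescoping,
\[
\p_\mu\Big[\sum_{n\ge0}\e^{-W_{n\sigma}}\,
\Phi(\Delta_{n\sigma,k\sigma}(f))\Big]
\le\sum_{n\ge0}\big(\ell((n+k)\sigma)-\ell(n\sigma)\big)\le k .
\]
So the terms of the random series tend to $0$ a.s. Since
$W_{n\sigma}\to W_\infty<\infty$, we get $\Delta_{n\sigma,k\sigma}(f)\to0$ a.s.
Now \eqref{eq:split} yields
\[
\limsup_{n\to\infty}\big|Y_{n\sigma}(f)-(f,\hh)W_\infty\big|
\le\delta_{k\sigma}W_\infty\qquad\p_\mu\text{-a.s.},
\]
and we let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slln}]
First let $f$ be continuous with $0\le f\le h$. Fix $\sigma\in(0,1]$ and let
$f_\sigma$ be given by \eqref{eq:fr}. Apply Proposition~\ref{prop:max} at time
$n\sigma$ with $y=n$. By the Borel--Cantelli lemma, almost surely, for all
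large $n$ and all $t\in[n\sigma,(n+1)\sigma)$,
\[
Y_t(f)\ge\e^{\lambda_1(n+1)\sigma}\langle f,X_t\rangle
\ge\e^{\lambda_1\sigma}\big(Y_{n\sigma}(f_\sigma)-n\e^{\lambda_1n\sigma}\big).
\]
By Lemma~\ref{lem:lattice}, and because $\lambda_1<0$, the right side tends
a.s.\ to $\e^{\lambda_1\sigma}(f_\sigma,\hh)W_\infty$. Letting
$\sigma\downarrow0$ along a sequence, we obtain by monotone convergence
\begin{equation}\label{eq:liminf}
\liminf_{t\to\infty}Y_t(f)\ge(f,\hh)W_\infty\qquad\p_\mu\text{-a.s.}
\end{equation}

Let $\mathcal U$ be a countable base of $E$ that is closed under finite unions.
For $U\in\mathcal U$ and $j\ge1$ put
$\phi_{U,j}(x):=1\wedge j\,d(x,E\setminus U)$, with $d(x,\emptyset):=\infty$.
These functions are continuous, and $\phi_{U,j}\uparrow\mathbf 1_U$ as
$j\to\infty$. Let $\Omega_0$ be the event that $W_t$ has a finite limit and
that the inequality in \eqref{eq:liminf} holds for each of the countably many
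functions $f=\phi_{U,j}h$. This event does not depend on $\mu$, and
$\p_\mu(\Omega_0)=1$ for every $\mu$.

Fix a path in $\Omega_0$ and consider the finite measures
\[
\rho_t(\ud x):=\e^{\lambda_1t}h(x)X_t(\ud x),\qquad
\rho(\ud x):=W_\infty\,h(x)\hh(x)\,m(\ud x).
\]
Then $\rho_t(E)=W_t\to W_\infty=\rho(E)$. If $G$ is open and $U\in\mathcal U$
is contained in $G$, then $\liminf_t\rho_t(G)\ge\rho(\phi_{U,j})$. Letting
$j\to\infty$ and then $U\uparrow G$ gives $\liminf_t\rho_t(G)\ge\rho(G)$.
Therefore $\rho_t(\phi)\to\rho(\phi)$ for every bounded $\phi$ that is
continuous $\rho$-a.e. This is trivial if $W_\infty=0$. Otherwise it follows,
after normalization, from the portmanteau and mapping theorems
\cite[Theorems 2.1 and 2.7]{B}. Since $h$ is continuous and positive and
$\rho\ll m$, we may take $\phi=f/h$ for any $f$ as in the theorem.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:Lp} and \ref{thm:wlln}}

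\begin{proof}[Proof of Theorem \ref{thm:Lp}]
By Doob's inequality and dominated convergence, it is enough to show that
$\sup_t\p_\mu[W_t^p]<\infty$. Let $w:=\langle h,\mu\rangle$, $\theta\in(0,1]$
and $g:=\theta\e^{\lambda_1t}h$. Then
$\langle V_tg,\mu\rangle=\theta w-\langle R_tg,\mu\rangle\ge0$. Since $\e^{-z}$
is $1$-Lipschitz on $[0,\infty)$,
\[
\p_\mu[\Phi(\theta W_t)]=\e^{-\langle V_tg,\mu\rangle}-1+\theta w
\le\Phi(\theta w)+\langle R_tg,\mu\rangle .
\]
Moreover $V_{t-r}g\le\mP_{t-r}g=\theta\e^{\lambda_1r}h$ for $r\le t$, so
\eqref{eq:R} gives
\begin{equation}\label{eq:Phi}
\p_\mu[\Phi(\theta W_t)]\le\Phi(\theta w)
+\int_0^\infty\big\langle\mP_r\psi_0(\theta\e^{\lambda_1r}h),\mu\big\rangle
\,\ud r .
\end{equation}
Below, $C$ is a constant that depends only on $p$, $\|bh\|_\infty$ and the
supremum in \eqref{A5}.

If $p=2$, then $\psi_0(\varepsilon h)\le C\varepsilon^2h$ for $\varepsilon>0$
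by \eqref{A5}. Divide \eqref{eq:Phi} by $\theta^2$ and let $\theta\downarrow0$.
Fatou's lemma and $\mP_rh=\e^{-\lambda_1r}h$ give
\[
\tfrac12\p_\mu[W_t^2]\le\tfrac12w^2+Cw\int_0^\infty\e^{\lambda_1r}\,\ud r .
\]
The right side is finite and does not depend on $t$.

If $1<p<2$, define for $z\ge0$
\[
F(z):=\int_0^1\Phi(\theta z)\frac{\ud\theta}{\theta^{1+p}}
=z^p\int_0^z\Phi(u)\frac{\ud u}{u^{1+p}} .
\]
Then $F(z)\le\kappa z^p$ with
$\kappa:=\int_0^\infty\Phi(u)u^{-1-p}\,\ud u<\infty$. By \eqref{A5}, for
$\varepsilon\in(0,1]$,
\[
\int_0^1\psi_0(\theta\varepsilon h)\frac{\ud\theta}{\theta^{1+p}}
\le\frac{\varepsilon^2bh^2}{2-p}
+\kappa\varepsilon^p\int_{\me^0}\nu(h)^pH(\cdot,\ud\nu)\le C\varepsilon^ph .
\]
Integrating \eqref{eq:Phi} against $\theta^{-1-p}\,\ud\theta$ over $(0,1]$, we
find
\[
\p_\mu[F(W_t)]\le\kappa w^p+Cw\int_0^\infty\e^{(p-1)\lambda_1r}\,\ud r .
\]
Again the right side is finite and does not depend on $t$. Since
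$F(z)\ge F(1)z^p$ for $z\ge1$, and $F(1)>0$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wlln}]
By linearity we may assume $0\le f\le h$. The function $\ell$ is bounded, and
it is nondecreasing by Lemma~\ref{lem:key}. So $\ell(t+s)-\ell(t)\to0$ as
$t\to\infty$ for each $s$. Since $W_t\to W_\infty<\infty$, the same lemma shows
that $\Delta_{t,s}(f)\to0$ in probability. Thus the right side of
\eqref{eq:split} converges in probability to $\delta_sW_\infty$. Letting
$s\to\infty$ proves the first assertion. Under \eqref{A5}, the variables
$Y_t(f)$ are dominated by $\sup_tW_t\in L^p(\p_\mu)$, so they converge in
$L^p(\p_\mu)$ as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} S. Asmussen and H. Hering, Strong limit theorems for general
supercritical branching processes with applications to branching diffusions,
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{36} (1976), 195--212.

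\bibitem{BBC} V. Bansaye, T. Berah and B. Cloez, Strong law of large numbers
and $L\log L$ condition for supercritical branching processes,
arXiv:2503.03324.

\bibitem{B} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd
ed., Wiley, New York, 1999.

\bibitem{CRSZ} Z.-Q. Chen, Y.-X. Ren, R. Song and R. Zhang, Strong law of large
numbers for supercritical superprocesses under second moment condition,
\emph{Front. Math. China} \textbf{10} (2015); arXiv:1502.01426.

\bibitem{CRW} Z.-Q. Chen, Y.-X. Ren and H. Wang, An almost sure scaling limit
theorem for Dawson--Watanabe superprocesses, \emph{J. Funct. Anal.}
\textbf{254} (2008), 1988--2019.

\bibitem{CRY} Z.-Q. Chen, Y.-X. Ren and T. Yang, Skeleton decomposition and law
of large numbers for supercritical superprocesses, \emph{Acta Appl. Math.}
\textbf{159} (2019); arXiv:1709.00847.

\bibitem{DEH} C. B. C. Dean, J. Engl\"ander and E. Horton, A moment approach to
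the law of large numbers for supercritical branching Markov processes,
arXiv:2511.22497.

\bibitem{EKW} M. Eckhoff, A. E. Kyprianou and M. Winkel, Spines, skeletons and
the strong law of large numbers for superdiffusions, \emph{Ann. Probab.}
\textbf{43} (2015); arXiv:1309.6196.

\bibitem{ET} J. Engl\"ander and D. Turaev, A scaling limit theorem for a class
of superdiffusions, \emph{Ann. Probab.} \textbf{30} (2002), 683--722.

\bibitem{H} C. C. Heyde, Extension of a result of Seneta for the super-critical
Galton--Watson process, \emph{Ann. Math. Statist.} \textbf{41} (1970),
739--742.

\bibitem{KPR} A. E. Kyprianou, S. Palau and Y.-X. Ren, Almost sure growth of
supercritical multi-type continuous-state branching process, \emph{ALEA Lat.
Am. J. Probab. Math. Stat.} \textbf{15} (2018), 409--428.

\bibitem{Li} Z. Li, \emph{Measure-Valued Branching Markov Processes}, Springer,
Heidelberg, 2011.

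\bibitem{LRS} R.-L. Liu, Y.-X. Ren and R. Song, Strong law of large numbers for
a class of superdiffusions, \emph{Acta Appl. Math.} \textbf{123} (2013),
73--97.

\bibitem{PY} S. Palau and T. Yang, Law of large numbers for supercritical
superprocesses with non-local branching, \emph{Stochastic Process. Appl.}
\textbf{130} (2020); arXiv:1806.02044.

\bibitem{RSY} Y.-X. Ren, R. Song and T. Yang, Spine decomposition and
$L\log L$ criterion for superprocesses with non-local branching mechanisms,
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{19} (2022).

\bibitem{RSZ} Y.-X. Ren, R. Song and R. Zhang, Supercritical superprocesses:
proper normalization and non-degenerate strong limit, \emph{Sci. China Math.}
\textbf{62} (2019); arXiv:1708.04422.

\bibitem{Y} T. Yang, Fluctuations of the linear functionals for supercritical
non-local branching superprocesses, arXiv:2503.17929.

\end{thebibliography}

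\end{document}
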